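# A short proof of the critical length for anisotropic bootstrap percolation in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanquicett determined, up to a constant factor, the logarithm of the critical length for three-dimensional bootstrap percolation with axial ranges $a\le b\le c$ and threshold $c+1$. The answer has five regimes. We give a short, self-contained proof of the whole theorem. All five lower bounds follow from one inequality, with no beams process and no theory of subcritical bootstrap percolation. The only result we quote is Harris's inequality.

## 1. Introduction

Fix integers $1\le a\le b\le c$, and write $(a_1,a_2,a_3)=(a,b,c)$ and $r=c+1$. Two sites of $\Lambda=[L]^3$ are *neighbours* if they differ by $\pm je_i$ for some $i\in\{1,2,3\}$ and $1\le j\le a_i$. Each site is a *seed* with probability $p$, independently. The seeds are infected at time zero. At each later step, every site with at least $r$ infected neighbours becomes infected, and infected sites stay infected.

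Let $\theta(L,p)$ be the probability that all of $\Lambda$ is eventually infected. The *critical length* is
$$L_c(p)=\min\{L:\theta(L,p)\ge 1/2\}.$$
Put $\ell=\log(1/p)$ and
$$
f=f(p)=\begin{cases}
p^{-1/2} & \text{if } a=b=c \quad\text{(Case 1)},\\
p^{-1/2}\ell^{1/2} & \text{if } a<b=c \quad\text{(Case 2)},\\
p^{-1/2}\ell^{3/2} & \text{if } b<c<a+b \quad\text{(Case 3)},\\
p^{-1} & \text{if } c=a+b \quad\text{(Case 4)},\\
p^{-1}\ell^{2} & \text{if } c>a+b \quad\text{(Case 5)}.
\end{cases}
$$

**Theorem** (Blanquicett [5]). *As $p\to0$, we have $\log L_c(p)=\Theta(f)$. More precisely, there are constants $\gamma,\Gamma>0$ such that*
$$\max_{L\le e^{\gamma f}}\theta(L,p)\to0\qquad\text{and}\qquad\theta(\lceil e^{\Gamma f}\rceil,p)\to1.$$

### Previous work

The case $a=b=c=1$ is due to Aizenman and Lebowitz [1], and there the sharp constant is known [4]. Van Enter and Hulshof [9] studied a two-dimensional anisotropic model, and van Enter and Fey [8] studied the three-dimensional models with threshold $a+b+c$.

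To my knowledge, the only proof of the full theorem is that of [5]. In its arXiv version it is organised as follows.

- The lower bounds in Cases 2 and 3 use a merging algorithm, the components process.
- The lower bounds in Cases 4 and 5 use two more algorithms, the beams process and the coarse beams process. These are coupled with a subcritical two-dimensional bootstrap process. An exponential decay theorem for the clusters of that process is then proved, using stable droplets from [3].
- The upper bounds are obtained case by case. Case 5 relies on the known two-dimensional anisotropic threshold and on renormalisation.

The sequel [6] extends Cases 4 and 5 to larger thresholds, again using beams and exponential decay. Hartarsky and Toninelli [11] extended exponential decay to general subcritical models. The universality theorem of Balister, Bollobás, Morris and Smith [2] covers far more general rules, but here it gives only the precision $\log L_c=p^{-\Theta(1)}$.

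### What is new

The contribution of this paper is the proof.

For the lower bounds, we list the sites in order of infection, *but with the seeds last*, and take a connected component of an initial segment of the list. In each slab or column of a fixed grid, the first site of this component must be adjacent to a prescribed number of seeds in that same slab or column. These requirements involve disjoint sets of sites, so they are independent. This observation replaces the three algorithms, the couplings and the exponential decay theorem. It yields a single inequality (Lemma 2), and the five cases are five substitutions into it.

For the upper bounds, we reduce all five cases to infecting one vertical segment of polynomial length. No two-dimensional theorem or renormalisation is needed.

Several ideas are borrowed. Stopping at the first large object goes back to [1], and doing so by adding one site at a time is familiar from [7, 4]. From [5] we take the critical scales, the idea of measuring and counting horizontal cross-sections when $c\ge a+b$, and the observation that columns then need seeds. The growth patterns in Section 3 are variants of those in [1, 5, 9].

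### Conventions

Constants, including implicit ones, depend only on $a,b,c$, and $p$ is always sufficiently small. *Connected* refers to the neighbour relation above, in which each site has at most $6c$ neighbours. *Lattice-connected* refers to the usual nearest-neighbour relation. The direction $e_3$ is *vertical*.

We use Harris's inequality [10]: if events $E_1,\dots,E_n$ are all increasing, or all decreasing, in the set of seeds, then $\mathbb P(\bigcap_i E_i)\ge\prod_i\mathbb P(E_i)$.

## 2. The lower bounds

Partition the three coordinates into groups:
$$
\mathcal P=\{\{1\},\{2\},\{3\}\}\ \text{ in Cases 1–3},\qquad
\mathcal P=\{\{1,2\},\{3\}\}\ \text{ in Cases 4 and 5}.
$$
The letters $I,J$ always denote members of $\mathcal P$, which we abbreviate to $1,2,3,12$. Define
$$
\pi_I(v)=(\lceil v_i/r\rceil)_{i\in I}\quad(v\in\Lambda),\qquad s_I=r-\sum_{i\in I}a_i .
$$
By the choice of $\mathcal P$, we have $s_I\ge1$. The fibres of $\pi_I$ are called *$I$-cells*. They are slabs if $|I|=1$ and vertical columns if $I=\{1,2\}$. Since $c<r$, the map $\pi_I$ sends connected sets to lattice-connected sets. Moreover,
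$$\text{every site has at most } r-s_I \text{ neighbours outside its } I\text{-cell}.\tag{1}$$
Indeed, an interval of $r\ge a_i+1$ integers containing $v_i$ contains at least $a_i$ of the $2a_i$ numbers $v_i\pm1,\dots,v_i\pm a_i$. So in direction $i$, at most $a_i$ neighbours of $v$ lie outside its cell if $i\in I$, and none do if $i\notin I$.

Call a site *$I$-marked* if at least $s_I$ of its neighbours are seeds lying in its own $I$-cell. Fix real numbers $N_I\ge1$, to be chosen later.

**Lemma 1.** *Suppose that $L\ge r$ and that all of $\Lambda$ is eventually infected. Then there is a non-empty connected set $S\subseteq\Lambda$ such that:*

1. *for every $I$, each $I$-cell that meets $S$ contains an $I$-marked site of $S$;*
2. *$|\pi_I(S)|\le 7cN_I$ for every $I$;*
3. *either $|\pi_I(S)|\ge N_I$ for some $I$, or $S=\Lambda$.*

*Proof.* List the non-seeds in order of infection, breaking ties arbitrarily, and then list the seeds. Then
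$$\text{every site has at least } r \text{ neighbours that are seeds or are earlier in the list}.\tag{2}$$
For a non-seed this is the infection rule. For a seed, every neighbour qualifies, and there are at least $a+b+c\ge r$ neighbours because $L\ge r$.

Starting from the empty set, add the sites one at a time in this order. Stop as soon as some connected component $S$ of the added sites has $|\pi_I(S)|\ge N_I$ for some $I$. Then $S$ consists of the last site added and at most $6c$ previous components. Hence $|\pi_J(S)|\le1+6cN_J\le7cN_J$ for every $J$. If we never stop, take $S=\Lambda$, for which $|\pi_J(S)|<N_J$ for every $J$. This gives properties 2 and 3.

Let $F$ be an $I$-cell meeting $S$, and let $v$ be the earliest site of $S\cap F$. Every earlier neighbour of $v$ belongs to the component $S$, and therefore lies outside $F$. By (1), at least $s_I$ of the neighbours of $v$ provided by (2) lie inside $F$. These are not earlier than $v$, so they are seeds. Thus $v$ is $I$-marked. ∎

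We now take a union bound over the possible projections of $S$. Define the constants $C=2^{6c+1}r^3(7c)^2$ and $K=14c\log5$, and put
$$
\mu_I=p^{s_I}\prod_{J\ne I}N_J,\qquad q_I=1-e^{-C\mu_I},\qquad
D=\begin{cases}1&\text{in Cases 1–3},\\ e^{KN_{12}}&\text{in Cases 4 and 5}.\end{cases}
$$

**Lemma 2.** *For all $L\ge r$,*
$$\theta(L,p)\le\min_I q_I^{L/r}+L^6D\sum_I q_I^{N_I}.$$

*Proof.* A *frame* is a family $H=(H_I)_{I\in\mathcal P}$ of non-empty lattice-connected sets $H_I\subseteq[L]^I$ with $|H_I|\le7cN_I$.

There are at most $L^6D$ frames. Indeed, if $|I|=1$ then $H_I$ is an interval, so there are at most $L^2$ choices for it. The set $H_{12}$ is the range of a walk around one of its spanning trees. This walk has at most $14cN_{12}$ steps, so, padding it with steps that stay put, we get at most $L^2\,5^{14cN_{12}}=L^2D$ choices.

Fix a frame $H$ and a group $I$. For $x\in H_I$, consider the *slice*
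$$\{v\in\Lambda:\ \pi_I(v)=x,\ \text{ and } \pi_J(v)\in H_J\text{ for all }J\ne I\}.$$
It has at most $r^3(7c)^2\prod_{J\ne I}N_J$ sites, each of which is $I$-marked with probability at most $2^{6c}p^{s_I}\le1/2$. By Harris's inequality and the bound $1-t\ge e^{-2t}$ on $[0,1/2]$, the slice contains no $I$-marked site with probability at least $e^{-C\mu_I}$. This event depends only on the seeds in the cell $\pi_I^{-1}(x)$, and distinct $I$-cells are disjoint. So the event $E(H,I)$ that all $|H_I|$ slices contain an $I$-marked site satisfies
$$\mathbb P(E(H,I))\le q_I^{|H_I|}.\tag{3}$$

Suppose that all of $\Lambda$ is infected, and take $S$ from Lemma 1. Then $H=(\pi_I(S))_I$ is a frame, and $E(H,I)$ holds for every $I$. If $S=\Lambda$, then $H$ is a single deterministic frame with $|H_I|\ge L/r$ for every $I$, and (3) gives the first term. Otherwise $|H_I|\ge N_I$ for some $I$, and summing (3) over all such pairs $(H,I)$ gives the second term. ∎

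**Proof of the lower bounds.** Let $\delta=e^{-K-1}/C$, so that $\delta\le C\delta\le1/4$. The definition of $q_I$ gives three estimates:
$$
\begin{aligned}
\mu_I=\delta&\quad\Longrightarrow\quad q_I\le C\delta=e^{-K-1},\\
\mu_I\le p^{1/3}&\quad\Longrightarrow\quad q_I\le Cp^{1/3}\le e^{-\ell/4},\\
\mu_I=\delta\ell&\quad\Longrightarrow\quad q_I=1-p^{C\delta}\le\exp(-p^{1/4}).
\end{aligned}
$$
Choose the $N_I$ as in the following table. In each row, one of the three estimates applies and gives the last column.

| Case | $I$ | $s_I$ | $N_I$ | $\mu_I$ | $N_I\log(1/q_I)$ is at least |
|---|---|---|---|---|---|
| 1 | $1,2,3$ | $1$ | $(\delta/p)^{1/2}$ | $\delta$ | $\delta^{1/2}f$ |
| 2 | $1$ | $\ge2$ | $\delta(p\ell)^{-1/2}$ | $\le p\ell$ | $\delta f/4$ |
| 2 | $2,3$ | $1$ | $(\ell/p)^{1/2}$ | $\delta$ | $f$ |
| 3 | $1,2$ | $\ge2$ | $(\delta\ell/p)^{1/2}$ | $\le(p\ell)^{1/2}$ | $\delta^{1/2}f/4$ |
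| 3 | $3$ | $1$ | $1/p$ | $\delta\ell$ | $p^{-3/4}\ge f$ |
| 4 | $12,3$ | $1$ | $\delta/p$ | $\delta$ | $(K+1)\delta f$ |
| 5 | $12$ | $\ge2$ | $\delta\ell/p$ | $\le p^{1/2}$ | $\delta f/4$ |
| 5 | $3$ | $1$ | $p^{-3/2}$ | $\delta\ell$ | $p^{-5/4}\ge f$ |

The quantity $\log D$ equals $0$ in Cases 1–3, $K\delta f$ in Case 4, and $K\delta\ell/p=o(f)$ in Case 5. Hence $Dq_I^{N_I}\le e^{-\delta f/5}$ in every row. Also $\min_Iq_I\le e^{-1}$ in every case. Lemma 2 therefore gives
$$\theta(L,p)\le e^{-L/r}+3L^6e^{-\delta f/5}\qquad(L\ge r).$$
With $\gamma=\delta/40$, this tends to $0$ uniformly over $p^{-1/4}\le L\le e^{\gamma f}$. For $L<p^{-1/4}$, the probability that $\Lambda$ contains any seed is at most $L^3p\le p^{1/4}$. ∎

## 3. The upper bounds

We use two immediate consequences of the infection rule.

- **(G1)** Suppose that $X$ is lattice-connected and that each of its sites has at least $c$ infected neighbours outside $X$. If $X$ contains a seed, then all of $X$ becomes infected.
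- **(G2)** Suppose that $X$ is a vertical segment and that each of its sites has an infected neighbour outside $X$. If $X$ contains $c$ consecutive seeds, then all of $X$ becomes infected.

A set of at least $n$ sites contains a seed with probability at least $1-e^{-pn}$. For $j\in\{1,2\}$ and $t>0$, we also have
$$
\prod_{k\ge1}\bigl(1-e^{-tk^j}\bigr)\ge\exp\Bigl(-t^{-1/j}\int_0^\infty-\log\bigl(1-e^{-x^j}\bigr)\,dx\Bigr)=e^{-O(t^{-1/j})},\tag{4}
$$
because the integrand is decreasing and integrable.

Let $M=\lceil p^{-c-3}\rceil$, and call a vertical segment of $M$ sites a *needle*. Let $\rho$ be the probability that the process run in $[M]^3$ infects every site of some needle.

**Lemma 3.** *There is a constant $\Gamma>0$ such that $\rho\ge e^{-\Gamma f}$.*

*Proof.* All the requirements below are increasing events. By Harris's inequality, we may multiply their probabilities to get a lower bound.

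*Case 1.* Require $[c]^3$ to consist of seeds. For $c\le k<M$, enlarge $[k]^3$ to $[k+1]^3$ by adding three faces in turn, and require a seed in each. Each face has at least $k^2$ sites and is infected by (G1). By (4),
$$\rho\ge p^{c^3}\prod_{k\ge1}\bigl(1-e^{-pk^2}\bigr)^3\ge e^{-O(f)}.$$

*Case 2.* Let $m=\lceil(p\ell)^{-1/2}\rceil$, and require $[m]\times[c]^2$ to consist of seeds. For $c\le k<M$, enlarge $[m]\times[k]^2$ to $[m]\times[k+1]^2$ by adding two faces in turn, and require a seed in each. Each face has at least $mk$ sites and, since $b=c$, is infected by (G1). By (4),
$$\rho\ge p^{c^2m}\prod_{k\ge1}\bigl(1-e^{-pmk}\bigr)^2\ge e^{-O(m\ell+1/(pm))}=e^{-O(f)}.$$

In the remaining cases, let $h=\lceil((c+4)\ell/p)^{1/2}\rceil$ and call $[h]^2\times[c]$ the *plate*. With probability at least $1-Mp^{c+4}\ge1/2$, every layer $[h]^2\times\{z\}$ with $z\in[M]$ contains a seed. By (G1), an infected plate then grows to $[h]^2\times[M]$. So it suffices to infect the plate, within $[M]^3$, with probability at least $e^{-O(f)}$.

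List $[h]^2$ in lexicographic order as $u_1,\dots,u_{h^2}$, and let
$$W=\{(x,y)\in[h]^2:\ x\le a\text{ or }y\le b\}.$$
Every $u_k$ with $k\ge2$ is at distance one from an earlier point. If $u_k\notin W$, then each site $(u_k,z)$ has $a+b$ neighbours of the form $(u_i,z)$ with $i<k$.

*Case 3.* Require $W\times[c]$ to consist of seeds. This has probability $e^{-O(h\ell)}=e^{-O(f)}$. Since $a+b\ge r$, the rest of the plate becomes infected, by induction along the list.

*Case 4.* Again require $W\times[c]$ to consist of seeds. Put $U_k=\{u_1,\dots,u_k\}$, which is lattice-connected, and $B_k=U_k\times[c+k-1]$. Then $B_1$ consists of seeds. For $1\le k<h^2$, we obtain $B_{k+1}$ from $B_k$ by adding first the layer $U_k\times\{c+k\}$ and then the segment $\{u_{k+1}\}\times[c+k]$. Each has at least $k$ sites, and we require a seed in each.

The layer is infected by (G1). If $u_{k+1}\in W$, the segment is infected by (G2). Otherwise it is infected by (G1), because $a+b=c$. The final set $B_{h^2}$ contains the plate and lies in $[M]^3$. By (4), the requirements hold with probability at least
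$$p^{c|W|}\prod_{k\ge1}\bigl(1-e^{-pk}\bigr)^2\ge e^{-O(h\ell+1/p)}=e^{-O(f)}.$$

*Case 5.* Require the whole plate to consist of seeds. This has probability $p^{ch^2}=e^{-O(f)}$. ∎

**Proof of the upper bounds.** Let $L=\lceil e^{\Gamma f}\rceil$. Each of the following events has probability tending to $1$.

1. *Some needle becomes infected.* The cube $\Lambda$ contains $\lfloor L/M\rfloor^3\ge L^2$ disjoint translates of $[M]^3$. By Lemma 3, the failure probability is at most $e^{-\rho L^2}\le e^{-L}$.
2. *Every needle in $\Lambda$ contains $c$ consecutive seeds.* The failure probability is at most $L^3\exp(-p^c\lfloor M/c\rfloor)$, which tends to $0$ because $\log L=o(p^{-3})$.
3. *Every horizontal layer of $\Lambda$ contains a seed.* The failure probability is at most $Le^{-pL^2}$.

Suppose that all three occur. By (G2), an infected needle infects its translates by $\pm e_1$ and $\pm e_2$ in $\Lambda$. So a full horizontal slab of thickness $M\ge c$ becomes infected. By (G1), the remaining layers are then infected one at a time. Hence $\theta(L,p)\to1$, which completes the proof of the theorem. ∎

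**Remark.** The proofs of Lemmas 1 and 2 work verbatim for any threshold $c<r\le a+b+c$. Put $s=r-c$. If $c=a+b$, take $N_{12}=N_3=\delta p^{-s}$. If $c>a+b$, take $N_{12}=\delta\ell p^{-s}$ and $N_3=p^{-s-1/2}$. The $\mu_I$ column of the table is unchanged, and the same computation gives $\log L_c=\Omega(p^{-s})$ and $\log L_c=\Omega(p^{-s}\ell^2)$ respectively. These are the lower bounds in the main theorem of [6].
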